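\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\V{\mathcal V}
\def\ZZ{\mathcal Z}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\e{\mathfrak e}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fc{\mathfrak c}
\def\fk{\mathfrak k}
\def\fr{\mathfrak r}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\GA{\Gamma}
\def\OM{\Omega}
\def\LA{\Lambda}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\va{\varphi}
\def\wh{\widehat}
\def\wt{\widetilde}
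\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Spec{\operatorname{Spec}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Norm controlled dual limits and connected Lie groups]{The connected Lie groups whose $C^*$-algebras have norm controlled dual limits.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $C^*$-algebra of a connected Lie group has norm controlled dual limits if and only if the group is CCR and has no non-trivial compact semisimple quotient. The second condition disappears if the Hilbert space may vary on the layer of finite dimensional representations. We also show that the $C^*$-algebra of a connected solvable Lie group is solvable if and only if the group is of type I.
\end{abstract}

\maketitle

\section{Introduction.}

The Fourier transform turns a group $C^*$-algebra into an algebra of operator fields over the unitary dual, and one would like to know which fields occur. After the treatment of the Heisenberg and thread-like groups in \cite{LT}, Regeiba and Ludwig \cite{RL} singled out a class of CCR algebras for which this question has a complete answer, the algebras with \emph{norm controlled dual limits} (NCDL). They proved that the $C^*$-algebras of the connected nilpotent Lie groups of dimension $\leq 5$ belong to it, and they asked about arbitrary nilpotent groups. Belti\c t\u a, Belti\c t\u a and Ludwig \cite{BBL} gave a positive answer. Beyond nilpotent groups, the property has been verified in particular cases, such as $SL(2,\R)$ \cite{Gu} and Heisenberg motion groups \cite{RL2}; see also \cite{RL3} for compact extensions of abelian groups.

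A parallel line of work concerns composition series. Finite series with continuous trace subquotients were found by Pedersen \cite{Pe} for nilpotent groups and by Currey \cite{Cu2} for exponential groups. For completely solvable groups, Belti\c t\u a and Belti\c t\u a \cite{BB} recently proved that the subquotients can be chosen of the form $C_0(\GA,\K(\H))$, which means that $C^*(G)$ is \emph{solvable} in the sense of Dynin \cite{Dy}.

Here we decide the NCDL property for every connected Lie group $G$. \emph{The algebra $C^*(G)$ has norm controlled dual limits if and only if $G$ is CCR and has no non-trivial compact semisimple quotient} (Theorem \ref{main}). Such a quotient is an obstruction only because it produces representations of infinitely many different dimensions. If the Hilbert space is allowed to be locally constant on the layer of finite dimensional representations, then every connected CCR Lie group has the property. Much of the proof needs only type I. It shows that \emph{the $C^*$-algebra of a connected solvable Lie group is solvable if and only if the group is of type I}. For all these groups it also gives a continuous trace composition series with at most $\dim G+1$ subquotients (Theorem \ref{series}).

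Section 2 collects the tools. In section 3 we reduce the NCDL property to the existence of a \emph{tight layering}, a notion which passes to quotients, tensor products and Morita equivalent algebras. The norm controls then come from the Choi--Effros lifting theorem. This idea is taken from \cite{BBL}, and the resulting controls are not explicit, unlike those of \cite{RL}. Section 4 reduces the problem to semisimple groups and to groups with cocompact radical. These are treated in sections 5 and 6, and section 7 contains the conclusions.

In neither case do we compute the dual space or its limit sets. We show instead that in each closed set which arises, the bad points lie over a parameter set of smaller dimension. For semisimple groups the parameters are infinitesimal characters. For groups with cocompact radical they are linear forms on an auxiliary completely solvable Lie algebra, and the main difficulty comes from disconnected stabilizers. There the type I hypothesis forces certain continuously varying subspaces and cocycles to be rational, and therefore locally constant.

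One question about groups which are not CCR is left open. Does Theorem \ref{series} remain true when a non-compact simple factor acts non-trivially on the radical?

\section{Preliminaries.}

All $C^*$-algebras whose spectra we consider are separable. If $\GA\subset\wh A$ is locally closed, then $A(\GA)$ denotes the subquotient of $A$ with spectrum $\GA$. For covering dimension we refer to \cite{En}.

\subsection{Orbit picture.}
A simply connected solvable Lie group $E$ is \emph{completely solvable} if all the operators $\ad X$, $X\in\e$, have real eigenvalues. We use the following known results.

\begin{theorem}\label{orbit}
Let $E$ be completely solvable.
\begin{enumerate}
\item The Kirillov--Bernat map $\e^*/E\to\wh E$ is a homeomorphism \cite{Br,LL}. It commutes with automorphisms, and it turns translation by $v\in[\e,\e]^\perp$ into tensoring with the character $\exp X\mapsto e^{iv(X)}$.
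\item There is a finite partition of $\e^*$ into invariant locally closed semi-algebraic sets $\OM$ such that each algebra $C^*(E)(\OM/E)$ has continuous trace.
\end{enumerate}
\end{theorem}

In (2) one takes the fine layers if $E$ is nilpotent \cite{Pe,BBL} and the ultrafine layers in general \cite{Cu1,Cu2,BB}. Theorem \ref{main} uses only the nilpotent case.

\subsection{Some definitions and results.}\label{tools}

\subsubsection{Continuous trace.}\label{ct}
An algebra $A$ has continuous trace if and only if $\wh A$ is Hausdorff and Fell's condition holds: near each point of $\wh A$, some element of $A$ takes rank one projections as values. The property passes to subquotients, tensor products and Morita equivalent algebras. It holds if the irreducible representations have finite and locally constant dimension (see \cite{Dix,RW}). If $\wh A$ maps continuously to a Hausdorff space $P$, and $A$ has continuous trace over each member of an open cover of $P$, then $A$ has continuous trace.

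\subsubsection{Crossed products.}
We use full crossed products, which preserve exact sequences. We also use Green's imprimitivity theorem in the following form (see \cite{Wi}). If $K$ acts on $B$ and there is a continuous equivariant map $\wh B\to K/H$ with fibre $U$ over the base point, then induction gives a Morita equivalence between $B(U)\rtimes H$ and $B\rtimes K$.

\begin{lemma}\label{compact}
Let a compact Lie group $K$ act on a continuous trace algebra $B$ with spectrum $Y$. Suppose that the conjugacy class of the stabilizer $K_y$ is locally constant in $y\in Y$. Let $Z$ be the spectrum of $B\rtimes K$.
\begin{enumerate}
\item $B\rtimes K$ has continuous trace, and the natural map $p:Z\to Y/K$ is a local homeomorphism.
\item Let $s,s'$ be continuous local sections of $p$ near the orbit $Ky$. The set of characters $\la$ of $K$ with $\la\otimes s(u)=s'(u)$ is independent of $u$, for $u$ near $Ky$. It is a finite union of cosets of the group of characters trivial on $K_y$.
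\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are local over the Hausdorff space $Y/K$. Put $H=K_y$. By the slice theorem, $y$ has an invariant neighbourhood $K/H\times U$, where $H$ acts trivially on $U$. Induction commutes with tensoring by characters of $K$. By Green's theorem we may thus assume that $K=H$ acts trivially on $Y=U$.

Let $B'=B\otimes\K(L^2(H))$, where $H$ acts on the second factor through the right regular representation. Then $B\rtimes H$ is the fixed point algebra $B'^H$. On a fibre $B'_u$ the group acts through a projective representation. The points of $Z$ over $u$ correspond to the classes of its irreducible subrepresentations, that is, to the classes of minimal projections of $(B'_u)^H$. Tensoring with $\la$ multiplies the subrepresentation by $\bar\la$. If $z,z'$ correspond to $P,P'$, then Schur's lemma gives
\begin{equation}\label{schur}
\la\otimes z=z'\iff \la\text{ occurs in the finite dimensional $H$-module }PB'_uP'.
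\end{equation}

Let $z,z'$ lie over $y$. By lifting and functional calculus, extend $P,P'$ to elements of $B'^H$ whose values near $y$ are projections. As $B'$ has continuous trace, the spaces $P(u)B'_uP'(u)$ form an $H$-vector bundle of finite rank near $y$. Their isomorphism class as $H$-modules is therefore constant near $y$. The same holds for the pairs $(P,P)$ and $(P',P')$.

In particular $P(u)(B'_u)^HP(u)=\C P(u)$ on an open neighbourhood $U'$ of $y$. The ideal of $B'^H$ generated by $C_0(U')P$ is thus Morita equivalent to $C_0(U')$. This proves Fell's condition at $z$ and shows that $p$ is a local homeomorphism, whose local section through $z$ is given by $P(u)$. Now (2) follows from \eqref{schur}. Taking $\la=1$, we see that distinct points of a fibre have disjoint neighbourhoods. Hence $Z$ is Hausdorff.
\end{proof}

\subsubsection{Definable sets.}
A subset of $\R^n$, or a map, is \emph{definable} if it is given by a first order formula in $+,\cdot,<,\exp$ and real constants. By Wilkie's theorem \cite{Wk} these sets form an o-minimal structure. We need the following consequences (see \cite{vdD}).
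\begin{itemize}
\item A definable set $X\neq\emptyset$ is locally connected, it is a finite union of manifolds, and $\dim(\overline X\setminus X)<\dim X$.
\item A definable map on $X$ is continuous on a dense open definable subset. A dense definable subset of $X$ has dense interior in $X$.
\item A definable equivalence relation has a definable set of representatives.
\item A definable group of affine maps is closed and has finitely many components. In particular, a definable subgroup of $\R^n$ is a linear subspace.
\end{itemize}

\begin{definition}
Let a closed group $\G$ of affine maps preserve a locally closed set $X\subset\R^n$. A point $x\in X$ is \emph{$\G$-stable in $X$} if for every compact $C\subset X$ there is a compact $L\subset\G$ such that $\G x'\cap C\subset Lx'$ for all $x'\in X$ near $x$.
\end{definition}

Suppose that $x$ is stable, $x_k\to x$, $y_k\in\G x_k$ and $y_k\to y\in X$. Then $y_k=g_kx_k$ with $g_k$ in a compact set, and so $y\in\G x$. Consequently, if $\OM$ is an invariant open set of stable points, then $\OM/\G$ is Hausdorff and $\G C$ is closed in $X$ for every compact $C\subset\OM$.

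\begin{lemma}\label{stable}
Suppose that $\G$ and $X$ are definable and that all the orbits in $X$ are closed in $X$. Then the interior of the set of stable points is definable and dense in $X$. It is preserved by every affine map which preserves $X$ and normalizes $\G$.
\end{lemma}

\begin{proof}
The sets $C_t=\{x\in X:|x|\leq t,\ \operatorname{dist}(x,\overline X\setminus X)\geq1/t\}$ and $L_t=\{g\in\G:\|g\|,\|g^{-1}\|\leq t\}$ form definable compact exhaustions of $X$ and $\G$. Hence stability is a definable condition. A closed orbit $\G x$ is homeomorphic to $\G/\G_x$, so
\[
r_t(x)=\inf\{r>0:\G x\cap C_t\subset L_rx\}
\]
is finite. Each function $r_t$ is definable, and therefore locally bounded on a dense open set. By Baire's theorem, applied to $t=1,2,\dots$, the stable points are dense. Being definable, they have dense interior. The last assertion is clear.
\end{proof}

\section{A special class of $C^*$-algebras.}

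Choose a representation $\pi_\ga$ in each class $\ga\in\wh A$. For $S\subset\wh A$, let $l^\infty(S)$ be the algebra of bounded operator fields over $S$. The Fourier transform of $a\in A$ is the field $\F(a)(\ga)=\pi_\ga(a)$. A convergent sequence \emph{converges properly} if all its cluster points are limits. Since $\wh A$ is second countable, every convergent sequence has such a subsequence.

\begin{definition}[\cite{RL}]\label{ncdl}
Let $A$ be CCR. Consider closed sets $S_0\subset\dots\subset S_d=\wh A$, where $S_0$ is the set of characters and where $\GA_0=S_0$ and $\GA_i=S_i\setminus S_{i-1}$ are Hausdorff. Let all the $\pi_\ga$, $\ga\in\GA_i$, act on one Hilbert space $\H_i$. Let $CB(S_i)$ be the algebra of bounded fields over $S_i$ which are norm continuous on each $\GA_j$, $j\leq i$. The algebra $A$ has \emph{norm controlled dual limits} if these data can be chosen so that:
\begin{enumerate}
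\item $\F(a)\in CB(\wh A)$ for all $a\in A$;
\item each convergent sequence in $\GA_i$ with limit set outside $\GA_i$ has a properly converging subsequence $(\ga_k)$ for which there are uniformly bounded linear maps $\tilde\si_k:CB(S_{i-1})\to\B(\H_i)$ with
\[
\|\va(\ga_k)-\tilde\si_k(\va|_{S_{i-1}})\|\to0,\qquad
\|\tilde\si_k(\va|_{S_{i-1}})^*-\tilde\si_k(\va^*|_{S_{i-1}})\|\to0
\]
for all $\va\in\F(A)$.
\end{enumerate}
\end{definition}

We say that $A$ has NCDL \emph{in the wide sense} if this holds when the single space $\H_1$ is allowed to vary, in a locally constant way, over $\GA_1$.

\begin{definition}
A \emph{layering of length $n$} of $A$ is a chain of closed sets
\[
\wh A=X_0\supset X_1\supset\dots\supset X_{n+1}=\emptyset
\]
such that each \emph{layer} $\GA=X_j\setminus X_{j+1}$ has finite dimension and $A(\GA)$ has continuous trace. Empty layers are allowed. A set $\GA\subset\wh A$ is \emph{tight} if each of its points has a neighbourhood in $\GA$ which is closed in $\wh A$. A layering is tight if its layers are.
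\end{definition}

Layers are locally compact Hausdorff spaces. So a locally closed subset of a tight layer is tight.

\begin{lemma}\label{perm}
A layering passes to quotients and to Morita equivalent algebras. If $A$ and $A'$ have layerings of lengths $n$ and $n'$, then $A\otimes A'$ has one of length $n+n'$. These operations preserve tightness.
\end{lemma}

\begin{proof}
Only the tensor product needs an argument. Both algebras are of type I, so its spectrum is $\wh A\times\wh{A'}$. Take the closed sets $\bigcup_{i+j\geq m}X_i\times X'_j$. The $m$-th layer is the disjoint union of the products $(X_i\setminus X_{i+1})\times(X'_j\setminus X'_{j+1})$ with $i+j=m$. Each product is the intersection of the layer with $X_i\times X'_j$, so it is closed and hence also open in the layer. Continuous trace, finite dimension and tightness all pass to products.
\end{proof}

Let now $G$ be a connected Lie group, and let $G_0$ be the common kernel of its finite dimensional unitary representations. Then $G/G_0\simeq\R^a\times C$ with $C$ compact and connected \cite[16.4.6]{Dix}. The finite dimensional irreducible representations thus form a closed set $S_1=\R^a\times\wh C$. It splits into two closed parts, the set $S_0$ of characters and its complement $\GA_1$. The algebra $C^*(G)(\GA_1)$ is a direct sum of algebras $C_0(\R^a,M_n(\C))$. We write it as $C_0(\GA_1,\K(\H_1))$, with $\H_1$ locally constant.

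\begin{remark}\label{finitedim}
If $G$ has no non-trivial compact semisimple quotient, then $C$ is abelian and $\GA_1=\emptyset$. Otherwise $G$ has irreducible representations of infinitely many different dimensions.
\end{remark}

\begin{theorem}\label{control}
Let $G$ be a connected Lie group such that $A=C^*(G)$ has a layering. Then $S_0\subset S_1$ extends to a chain of closed sets $S_0\subset\dots\subset S_d=\wh G$, and the $\pi_\ga$ can be chosen, so that the following holds.
\begin{enumerate}
\item $\F$ identifies $A(\GA_i)$ with $C_0(\GA_i,\K(\H_i))$, where $\H_i=\ell^2$ for $i\geq2$.
\item There are completely positive contractions $\si_i:l^\infty(S_{i-1})\to l^\infty(\GA_i)$, with $\si_0=0$, such that a bounded field $\va$ lies in $\F(A)$ if and only if
\begin{equation}\label{image}
\va|_{\GA_i}-\si_i(\va|_{S_{i-1}})\in C_0(\GA_i,\K(\H_i)),\qquad i=0,\dots,d.
\end{equation}
\item If the layering is tight, then $A$ has NCDL in the wide sense.
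\end{enumerate}
\end{theorem}

\begin{proof}
(1) Replace each $X_j$ by $X_j\cup S_1$. Let $\GA$ be one of the new differences and let $m=\dim\GA$. The continuous trace algebra $A(\GA)$ has only infinite dimensional irreducible representations, and $m<\infty$. By a theorem of Dixmier and Douady \cite[10.8.8]{Dix}, it is locally trivial with fibre $\K(\ell^2)$. By Ostrand's theorem (see \cite{En}), a trivializing open cover has an open refinement made of $m+1$ families of pairwise disjoint sets. Let $O_0,\dots,O_m$ be the unions of these families. The algebra is trivial over each $O_t$, so we replace $\GA$ by the successive layers $O_t\setminus(O_0\cup\dots\cup O_{t-1})$. This preserves tightness.

(2) The algebra $A(S_{i-1})$ is separable and nuclear. By \cite{CE}, the quotient map $q:A\to A(S_{i-1})$ has a completely positive contractive section $s$. By Arveson's extension theorem, the map $b\mapsto\F(s(b))|_{\GA_i}$ extends from $A(S_{i-1})$ to a completely positive contraction $\si_i$ on $l^\infty(S_{i-1})$. Since $a-sq(a)$ vanishes on $S_{i-1}$, the field $\F(a)$ satisfies \eqref{image}.

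Conversely, let $\va$ satisfy \eqref{image} and agree with $\F(a)$ on $S_{i-1}$. Then $\va-\F(a)$ restricts on $\GA_i$ to an element of $A(\GA_i)$. Hence $\va$ agrees with a Fourier transform on $S_i$, and we conclude by induction.

(3) All the $\GA_i$ are tight, since $\GA_0$ and $\GA_1$ are closed. Let $U\subset\GA_i$ be a neighbourhood of $\ga$ in $\GA_i$ which is closed in $\wh A$. The image of $A(\GA_i)$ in $A(U)$ is an ideal which no irreducible representation annihilates, so it equals $A(U)$. Thus every $\F(a)$ agrees on $U$ with an element of $C_0(\GA_i,\K(\H_i))$. This shows that $A$ is CCR and that the first condition of Definition \ref{ncdl} holds.

Let $(\ga_k)\subset\GA_i$ converge to a point outside $\GA_i$. Then each such set $U$ contains only finitely many terms, so $\ga_k$ tends to infinity in $\GA_i$. By \eqref{image}, the involutive contractions $\tilde\si_k(\psi)=\si_i(\psi)(\ga_k)$ satisfy the second condition.
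\end{proof}

\section{The groups to be considered.}

A Lie algebra is of \emph{type R} if all the operators $\ad X$ have purely imaginary eigenvalues. Its Levi factors are then compact. Moore and Rosenberg \cite{MR} (see also Pukanszky \cite{Pu}) proved that if the primitive ideal space of a connected Lie group is $T_1$, then its Lie algebra is the direct sum of a semisimple ideal and an ideal of type R. This applies to CCR groups. We shall work with the larger class of connected Lie groups for which
\begin{equation}\label{split}
\g=\fs\oplus\fr,\quad \fs\text{ a semisimple ideal},\quad \fr\text{ an ideal with compact Levi factor}.
\end{equation}
It contains all solvable groups.

\begin{lemma}\label{reduce}
Let $G$ be of type I and satisfy \eqref{split}. Then $G$ is a quotient of $G_\fs\times G'$, where $G_\fs$ is simply connected with Lie algebra $\fs$, and $G'$ is a connected group of type I with Lie algebra $\fr$.
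\end{lemma}

\begin{proof}
Write $G=(G_\fs\times G_\fr)/D$ with simply connected factors and $D$ discrete and central. Put $G'=G_\fr/(D\cap G_\fr)$ and let $\tau\in\wh{G'}$. The formula $d_\fs\mapsto\tau(d_\fr)^{-1}$, for $(d_\fs,d_\fr)\in D$, defines a character of a discrete central subgroup of $G_\fs$. Induce it to $G_\fs$ and take an irreducible representation $\si$ weakly contained in the result. Then $\si\otimes\tau$ is an irreducible representation of $G$, so $\si(C^*(G_\fs))\otimes\tau(C^*(G'))$ contains the compact operators. Applying a vector state to the first factor, we see that $\tau(C^*(G'))$ contains the compact operators too.
\end{proof}

\section{The $C^*$-algebras of semisimple groups.}

\subsection{The parameter space.}
In this section $G$ is simply connected and semisimple, with Cartan decomposition $\g=\fk\oplus\p$. We have $\exp\fk=K'\times C$, with $K'$ compact and $C\simeq\R^a$. The elements of $C$ which are central in $G$ form a lattice $Z_0$ in $C$. Let $\ZZ(\g)$ be the centre of the complex enveloping algebra $U(\g)$. The infinitesimal character and the restriction to $Z_0$ define a map
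\[
p:\wh G\to P=\Spec\ZZ(\g)\times\wh{Z_0}.
\]
It is continuous for the usual topology of $P$. Indeed, if $\pi_k\to\pi$, then every normalized positive definite coefficient of $\pi$ is a locally uniform limit of such coefficients of the $\pi_k$, and hence a limit in the sense of distributions.

In order to have a compact group at our disposal, we put
\[
H=(G\times C)/\{(z,z^{-1}):z\in Z_0\}
\]
and we let $K\subset H$ be the image of $\{(kc,c^{-1}):k\in K',\ c\in C\}$. This group is compact and connected. The centre $\ZZ$ of $U(\h)$ is a polynomial algebra in $r=\operatorname{rank}\g_\C+a\leq\dim G$ variables. The infinitesimal character is a continuous map
\[
p':\wh H\to P'=\Spec\ZZ(\g)\times\wh C\subset\Spec\ZZ=\C^r.
\]
The algebra $C^*(H)$ is the pull-back of $C^*(G)$ along the covering $P'\to P$. So the two algebras are isomorphic over corresponding small open sets of parameters.

For a finite set $F\subset\wh K$, let $e$ be the corresponding central idempotent measure on $K$. Then $\E=e*U(\h)*e$ is a $*$-algebra of distributions, and it acts on $E_\pi=\pi(e)\H_\pi$. We use two classical results of Harish-Chandra (\cite{HC}; see also \cite[Ch.~3]{Wa}).
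\begin{itemize}
\item For $\pi\in\wh H$, the space $E_\pi$ is finite dimensional and consists of smooth vectors. If it is not zero, it is an irreducible $\E$-module which determines $\pi$.
\item $\E$ is a finitely generated $\ZZ$-module.
\end{itemize}
The central factor $C$ does not affect the usual proof of the second result. After passing to graded modules and dividing by the action of the Lie algebra of $C$, it says that the $K$-isotypic components of $S(\p)$ are finite over the restricted invariants of $\g$.

For groups with finite centre the next lemma is known, for instance from the theory of lowest $K$-types. We give a proof which does not depend on the centre.

\begin{lemma}\label{proper}
For every bounded set $W\subset P'$ there is a finite set $F\subset\wh K$ such that $E_\pi\neq0$ whenever $p'(\pi)\in W$.
\end{lemma}

\begin{proof}
Let $(X_j)$ be a basis of $\g$ adapted to $\fk\oplus\p$ and orthonormal for the Cartan scalar product. Put $\Delta=-\sum X_j^2$ and let $\Delta_\fk$ be the part of this sum taken over $\fk$. Then $\Delta-2\Delta_\fk$ is central. So $\Delta$ is scalar on each $K$-isotypic component of $\pi$, and it has a least eigenvalue $t(\pi)$. As $\Delta_\fk\leq\Delta$ and the characters of $C$ stay bounded, it suffices to bound $t(\pi)$ for $p'(\pi)\in W$.

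Suppose that $p'(\pi_k)\in W$ and $t_k=t(\pi_k)\to\infty$. Let $v_k$ be a $K$-finite unit eigenvector for $t_k$. For $u\in U(\g)$ of degree $\leq d$, Nelson's inequality $\|u^*uv\|\leq c\|(1+\Delta)^dv\|$ (see \cite[\S6]{Ne}) gives
\begin{equation}\label{nelson}
\|uv_k\|=O(t_k^{d/2}).
\end{equation}
We regard principal symbols as polynomials on $\g^*$, so that $-iX$ has symbol $\xi(X)$ and $\Delta$ has symbol $|\xi|^2$. Fix a free ultrafilter $\omega$. For a homogeneous polynomial $f$ of degree $d$, choose $u$ with principal symbol $f$ and put
\[
I(f)=\lim_\omega t_k^{-d/2}\langle uv_k,v_k\rangle .
\]
By \eqref{nelson} this is finite and independent of $u$. Extend $I$ linearly. If $f=\sum f_d$ and $u_d$ has symbol $f_d$, then $I(|f|^2)=\lim_\omega\|\sum t_k^{-d/2}u_dv_k\|^2\geq0$. Moreover $I(1)=1$ and $I(|\xi|^2f)=I(f)$. The coordinates therefore act as commuting bounded self-adjoint operators in the GNS space of $I$. By the spectral theorem, $I$ is a probability measure on the unit sphere of $\g^*$.

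A homogeneous invariant polynomial $f$ of positive degree is the symbol of a central element, which acts by bounded scalars. Thus $I(|f|^2)=0$, and the support of $I$ consists of nilpotent elements.

The form $b_k(x,y)=\langle(\Delta-t_k)x,y\rangle$ is positive semi-definite on $K$-finite vectors. If $w=\pm w^*$ has degree $\leq d$, then $[w,[\Delta,w]]$ has degree $\leq2d$, whence
\[
2b_k(wv_k,wv_k)=\pm\langle[w,[\Delta,w]]v_k,v_k\rangle=O(t_k^d).
\]
Let $X\in\g$. The element $u=[\Delta,X]$ is symmetric of degree $\leq 2$, and $uv_k=(\Delta-t_k)Xv_k$. By the Cauchy--Schwarz inequality,
\[
\|uv_k\|^2=b_k(Xv_k,uv_k)=O(t_k^{3/2})=o(t_k^2).
\]
So the symbol of $u$ vanishes on the support of $I$. Up to sign, this symbol is the derivative of $|\xi|^2$ along the co-adjoint action of $X$. But if $\xi\neq0$ is nilpotent, the Jacobson--Morozov theorem gives an $X$ with $\ad^*(X)\xi=\xi$, and the derivative is $2|\xi|^2\neq0$. Hence the support of $I$ is empty, a contradiction.
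\end{proof}

In particular $p'$ and $p$ have finite fibres, because the quotient of $\E$ by a maximal ideal of $\ZZ$ is finite dimensional.

\subsection{The continuity condition.}

\begin{lemma}\label{generic}
Let $X\subset\wh H$ be non-empty and locally closed, with $p'(X)$ bounded. Let $\V$ be the Zariski closure of $p'(X)$ in $\C^r$. There is a polynomial $f$, not identically zero on any irreducible component of $\V$, such that the subquotient with spectrum $X_f=\{\pi\in X:f(p'(\pi))\neq0\}$ has continuous trace.
\end{lemma}

\begin{proof}
Choose $F$ for $p'(X)$ by Lemma \ref{proper}. Let $B$ be the quotient of $\E$ by the common annihilator of the modules $E_\pi$, $\pi\in X$. It has no non-zero nilpotent ideal, and it is a finite module over the reduced ring $R=\C[\V]$. The total ring of fractions $Q$ of $R$ is a finite product of fields of characteristic zero. Clearing denominators shows that $B\otimes_RQ$ has no non-zero nilpotent ideal either. It is thus semisimple, hence separable over $Q$.

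Clear the denominators in a separability idempotent. We obtain a non-zero-divisor $f\in R$ and finitely many $a_j,b_j\in B$ with
\[
\sum a_jb_j=f,\qquad \sum ba_j\otimes b_j=\sum a_j\otimes b_jb\ \text{ in }B\otimes_RB\quad(b\in B).
\]
Let $\rho$ be a finite dimensional representation of $B$ in which $R$ acts by evaluation at a point $x$ with $f(x)\neq0$. Then $M\mapsto f(x)^{-1}\sum\rho(a_j)M\rho(b_j)$ is a projection onto the commutant $\rho(B)'$. Taking its trace we get
\begin{equation}\label{commutant}
\dim\rho(B)'=f(x)^{-1}\sum\tr\rho(a_j)\,\tr\rho(b_j).
\end{equation}

We claim that $\dim E_\pi$ is locally constant on $X_f$. These dimensions are bounded, since $\E$ is finite over $\ZZ$. So let $\pi_k\to\pi$ in $X_f$ with $\dim E_{\pi_k}=n$ for all $k$; we must show that $\dim E_\pi=n$. Fix a unit vector $v\in E_\pi$. There are unit vectors $v_k$ whose coefficients $\phi_k(g)=\langle\pi_k(g)v_k,v_k\rangle$ converge locally uniformly to the coefficient $\phi$ of $v$. Then $\|\pi_k(e)v_k\|\to1$, so we may take $v_k\in E_{\pi_k}$.

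Choose orthonormal bases of the spaces $E_{\pi_k}$ beginning with $v_k$. We obtain $*$-representations $\rho_k:\E\to M_n(\C)$. For $h\in\E$ the element $h^*h$ is integral over $\ZZ$, so the sequence $\rho_k(h)$ is bounded. As $\E$ has countable dimension, a subsequence converges pointwise to a $*$-representation $\rho$, which factors through $B$. The right side of \eqref{commutant} equals $1$ for every $\rho_k$, hence also for $\rho$. Therefore $\rho$ is irreducible.

For $u\in U(\h)$ we have $|u\phi_k|^2\leq\langle\rho_k(e*u^*u*e)v_k,v_k\rangle$, which is bounded in $k$. By Ascoli's theorem, $\phi_k\to\phi$ together with all derivatives. Hence the first diagonal coefficient of $\rho$ is $h\mapsto\langle\pi(h)v,v\rangle$. The irreducible $*$-representations $\rho$ and $E_\pi$ have a common vector state, so they are equivalent. This proves the claim.

The projection $e$ defines a full corner of $C^*(H)(X_f)$. The irreducible representations of this corner are the spaces $E_\pi$, whose dimension is finite and locally constant. We conclude by \ref{ct}.
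\end{proof}

\begin{theorem}\label{semisimple}
If $G$ is simply connected and semisimple, then $C^*(G)$ has a tight layering of length $r\leq\dim G$.
\end{theorem}

\begin{proof}
Put $P_0=P$. Obtain $P_{j+1}$ by removing from $P_j$ all the relatively open sets over which $C^*(G)$ has continuous trace, the zero algebra included. By \ref{ct}, $C^*(G)$ has continuous trace over $P_j\setminus P_{j+1}$.

This construction is local on $P$. So we may examine it for $C^*(H)$ over a small bounded open set $W\subset P'$. Suppose that $P_j\cap W$ lies in an algebraic subset of $\C^r$ of dimension $\leq r-j$. Let $X=p'^{-1}(P_j\cap W)$. If $X$ is empty, so is $P_{j+1}\cap W$. Otherwise Lemma \ref{generic} gives $P_{j+1}\cap W\subset\V\cap\{f=0\}$, and this algebraic set has dimension $\leq r-j-1$. By induction $P_{r+1}=\emptyset$.

Put $X_j=p^{-1}(P_j)$. The layers are tight, since compact subsets of $P_j\setminus P_{j+1}$ have closed inverse images. The map $p$ has finite fibres, so by Hurewicz's theorem the compact subsets of a layer have dimension $\leq\dim P$. By the countable sum theorem the same bound holds for the layer.
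\end{proof}

\section{The $C^*$-algebras of groups with cocompact radical.}

In this section $G$ is a connected Lie group of type I with compact Levi factor. Write $G=G_1/D$, where $G_1$ is simply connected and $D$ is discrete and central, hence finitely generated. We have $G_1=Q\rtimes K_0$, with $Q$ the radical and $K_0$ compact and semisimple. Let $N$ be the nilradical of $G_1$.

\subsection{An auxiliary group.}
The following construction is a variant of the nilshadow of Auslander and Green \cite{AG}; for completely solvable shadows see \cite{Co}.

\begin{lemma}\label{shadow}
There is a torus $T$ of automorphisms of $G_1$, fixing $K_0$ and $D$ pointwise, such that
\[
\wt G:=G_1\rtimes T=E\rtimes K,\qquad K=K_0\times T,
\]
with $E$ completely solvable and $\dim E=\dim Q$. If $\g$ is of type R, then $E$ is nilpotent. Every central element of $\wt G$ has the form $\exp(X)k$, where $X\in\e$ is central in $\wt\g$ and $k\in K$ is central in $\wt G$.
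\end{lemma}

\begin{proof}
Let $\fc$ be a Cartan subalgebra of the centralizer of $\fk_0$ in $\q$. Since $[\g,\q]\subset\n$, we have $\q=\fc+\n$. Decompose $\g_\C$ into generalized weight spaces $\g^\alpha$ for $\fc$. For $X\in\fc$, let $\delta(X)$ act on $\g^\alpha$ by $i\operatorname{Im}\alpha(X)$. These are commuting real derivations. They annihilate $\fk_0$ and the centre of $\g$, and they map $\g$ into $\n$. As $\delta$ vanishes on $\fc\cap\n$, we may extend it linearly to $\g$ by $\delta(\fk_0+\n)=0$.

Let $T$ be the closure of $\exp\delta(\g)$. It is a torus which acts trivially on $G_1/N$, and $\delta$ integrates to a $T$-invariant homomorphism $\psi:G_1\to T$. The map $(x,t)\mapsto(xQ,\psi(x)t)$ is a homomorphism of $\wt G$ onto $K$ which is the identity on $K$. Its kernel is the simply connected solvable group $E=\{(x,\psi(x)^{-1}):x\in Q\}$.

For $X\in\fc$, the eigenvalues of $\ad(X-\delta(X))$ on $\wt\g$ are among $0$ and the numbers $\operatorname{Re}\alpha(X)$. For $X\in\n$ they vanish. By Lie's theorem, every element of $\e$ has real eigenvalues on $\wt\g$, and these are zero if $\g$ is of type R.

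Let $d\in D$ and $t\in T$. Then $t(d)d^{-1}$ lies in $N$ and is central in $G_1$. So it lies in the vector group $\exp\mathfrak z(\g)$, which $T$ fixes. Thus $t\mapsto t(d)d^{-1}$ is a homomorphism from a torus to a vector group, and it is trivial.

Finally, let $\exp(X)k$ be central, with $X\in\e$ and $k\in K$. Then $e^{\ad X}=\Ad(k)^{-1}$ has positive eigenvalues and lies in a compact group, so it is the identity. As $\ad X$ has real eigenvalues, $\ad X=0$.
\end{proof}

Let $\LA\subset\ft^*$ be the character lattice of $T$. We regard its elements as characters of $\wt G$ trivial on $G_1$. Since $\wt G/D=G\rtimes T$, Takai duality (see \cite{Wi}) shows that
\begin{equation}\label{takai}
C^*(G)\ \text{ is Morita equivalent to }\ C^*(\wt G/D)\rtimes\LA ,
\end{equation}
where $\LA$ acts on representations by tensoring.

Let $V\subset\e^*$ be the space of $\wt G$-fixed vectors. Each $v\in V$ defines a character $\chi_v(\exp(X)k)=e^{iv(X)}$ of $\wt G$. For $\la\in\LA$, let $\la^\flat$ be the character of $\wt G$ which is trivial on $E$ and agrees with $\la$ on $K$. Restriction to $\e$ gives a linear map $\phi:\ft^*\to V$, and
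\[
\la=\chi_{\phi(\la)}\,\la^\flat .
\]
We write $vz$, $\la z$ and $\la^\flat z$ for the tensor products of a representation $z$ with $\chi_v$, $\la$ and $\la^\flat$.

\subsection{The layers of co-adjoint orbits.}
Let $\G=\Ad^*(\wt G)\times V$ act on $\e^*$, with $V$ acting by translations. The groups $\Ad^*(E)$ and $\G$ are definable. Indeed, $K$ is a compact linear algebraic group, and $\Ad^*(E)$ is a finite product of one-parameter groups whose generators have real eigenvalues.

For $\ell\in\e^*$, let $K_\ell$ be the stabilizer in $K$ of the orbit $E\ell$, and let $\fk_\ell$ be its Lie algebra. Extend the elements of $\ft^*$ by zero on $\fk_0$, and put
\[
V_\ell=\{v\in V:\ell+v\in\wt G\ell\},\qquad
M_\ell=\ft^*\cap\fk_\ell^\perp,\qquad
L_\ell=M_\ell\cap\phi^{-1}(V_\ell).
\]
The set $V_\ell$ is a definable subgroup of $V$, hence a linear subspace. All three subspaces depend definably on $\ell$ and are constant on $\G$-orbits.

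\begin{proposition}\label{layer}
Every non-empty closed definable $\G$-invariant set $X\subset\e^*$ has a dense, relatively open, definable, $\G$-invariant subset $\OM$ such that:
\begin{enumerate}
\item $C^*(E)(\OM/E)$ has continuous trace;
\item the conjugacy class of $K_\ell$ is locally constant on $\OM$;
\item $V_\ell$ and $L_\ell$ have locally constant dimensions and depend continuously on $\ell\in\OM$;
\item the points of $\OM$ are $\G$-stable in $\OM$, and even in $X$ if $E$ is nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
Intersect $X$ with the sets of Theorem \ref{orbit}(2), take the interiors in $X$, and let $\OM$ be the $\G$-saturation of their union. This set is dense, open and definable. As $K$ and $V$ act by automorphisms of $C^*(E)$, the space $\OM/E$ is covered by open sets over which we have continuous trace. We now shrink $\OM$ several times, keeping it dense, open, definable and invariant.

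First keep the points near which the dimensions of the $E$-orbits and of the $\G$-orbits are constant. The boundary of an orbit consists of orbits of smaller dimension, so both kinds of orbits are now closed in $\OM$. By Lemma \ref{stable} we may assume that all points are stable in $\OM$, both for $\Ad^*(E)$ and for $\G$. Then $\OM/E$ is Hausdorff, which gives (1).

If $E$ is nilpotent, then $\Ad^*(E)\times V$ is a connected unipotent group, and so its orbits are closed in $\e^*$. Since $K$ is compact, the $\G$-orbits are closed too. Lemma \ref{stable} then applies to $X$ itself. This gives (4).

Each non-empty open subset of $\OM/E$ contains a point whose stabilizer in $K$ has least dimension and, subject to that, the fewest components. By the slice theorem, all nearby stabilizers are conjugate to this one. So the points near which (2) holds are dense, and they form an open definable invariant set. Finally, (3) holds on a dense open definable invariant set, because $V_\ell$ and $L_\ell$ are definable invariant maps into Grassmannians.
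\end{proof}

\subsection{The action of $\LA$ on a layer.}
Fix such a set $\OM$. Let $Z$ be the spectrum of the subquotient $C^*(E)(\OM/E)\rtimes K$ of $C^*(\wt G)$. By Lemma \ref{compact}, this algebra has continuous trace and
\[
p:Z\to\OM/\wt G
\]
is a local homeomorphism. We say that $z$ \emph{lies over} $\ell$ if $p(z)=\wt G\ell$. We have $p(vz)=p(z)+v$ and $p(\la^\flat z)=p(z)$. The connected group $V_\ell$ acts continuously on the discrete fibre over $\ell$. Therefore
\begin{equation}\label{fix}
vz=z\iff v\in V_\ell,\qquad\text{for $z$ over }\ell .
\end{equation}
Let $Z_D\subset Z$ be the closed $\LA$-invariant set of representations which are trivial on $D$. Let $B$ be the corresponding subquotient of $C^*(\wt G/D)$. By \eqref{takai}, $B\rtimes\LA$ is of type I.

\begin{lemma}\label{connected}
The space $Z_D$ is locally connected and has dimension $\leq\dim E$.
\end{lemma}

\begin{proof}
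Write a finite set of generators of $D$ as $d=\exp(X_d)k_d$, according to Lemma \ref{shadow}. For $z$ over $\ell$ we have $z(d)=e^{i\ell(X_d)}z(k_d)$. The scalar $z(k_d)$ is locally constant in $z$, since $k_d$ lies in a compact central subgroup. Near a point of $Z_D$ over $\ell_0$, the map $p$ thus identifies $Z_D$ with
\[
\{\ell\in\OM:\ell(X_d)=\ell_0(X_d)\text{ for all generators }d\}/\wt G .
\]
This is the image of a definable set under a continuous open map, so it is locally connected.

A definable set of representatives for $\OM/\wt G$ is a countable union of compact subsets of $\e^*$. Each of them embeds in the Hausdorff space $\OM/\wt G$. The dimension bound follows from the countable sum theorem.
\end{proof}

For $z\in Z$ over $\ell$, put $\LA^\flat_z=\{\la\in\LA:\la^\flat z=z\}$. By Lemma \ref{compact}(2), this group is locally constant in $z$, and it contains with finite index the group of characters trivial on $K_\ell$. Hence it is a lattice of full rank in $M_\ell$. If $\la z=z$, then applying $p$ gives $\phi(\la)\in V_\ell$. So by \eqref{fix}, the stabilizer of $z$ in $\LA$ is
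\begin{equation}\label{stab}
\LA_z=\LA_z^\flat\cap L_\ell .
\end{equation}

\begin{lemma}\label{rational}
For $z\in Z_D$ over $\ell$, the image of $\LA_z^\flat$ in $M_\ell/L_\ell$ is discrete. The space $L_\ell$ and the group $\LA_z$ are locally constant functions of $z\in Z_D$.
\end{lemma}

\begin{proof}
We first show that the orbit $\LA z$ is discrete. Since $G$ is of type I and $T$ is compact, the space $\wh G/T$ is countably separated. By Glimm's theorem and Mackey's theory (see \cite{Wi}), the $T$-orbits in $\wh G$ are locally closed homogeneous spaces, and $z|_G$ lives on a single orbit $T\pi$. All the $\la z$ have the same restriction to $G$, so they belong to the spectrum of $C^*(G)(T\pi)\rtimes T$. By Green's theorem this algebra is Morita equivalent to $\K(\H_\pi)\rtimes T_\pi$, whose spectrum is discrete.

Suppose that the image of $\phi(\LA_z^\flat)$ in $V/V_\ell$ is not discrete. Then there are $\la_k\in\LA^\flat_z$ and $v_k\in V\setminus V_\ell$ with $v_k\to0$ and $\phi(\la_k)\in v_k+V_\ell$. By \eqref{fix}, the points $\la_kz=v_kz$ differ from $z$ and tend to $z$. This is impossible. As $\phi$ embeds $M_\ell/L_\ell$ in $V/V_\ell$, the first assertion follows.

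Comparing ranks, we see that $L_\ell$ is spanned by $L_\ell\cap\LA$. Thus $z\mapsto L_\ell$ is a continuous map on $Z_D$ with countably many values. By Lemma \ref{connected} it is locally constant. By \eqref{stab}, so is $\LA_z$.
\end{proof}

\begin{lemma}\label{limits}
If $z_k\to z$ and $\la_kz_k\to z'$ in $Z_D$, with $\la_k\in\LA$, then a subsequence of $(\la_k)$ is constant modulo $\LA_z$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Since the map $\OM\to\OM/\wt G$ is open, there are sequences $\ell_k\to\ell$ and $\ell'_k\to\ell'$ in $\OM$ such that $z_k$ lies over $\ell_k$ and $\la_kz_k$ lies over $\ell'_k$. Then $\ell'_k\in\wt G\ell_k+\phi(\la_k)$. By stability we also have $\ell'_k\in\wt G\ell_k+v_k$ for a convergent sequence $v_k\to v$ in $V$. Hence
\begin{equation}\label{bounded}
\phi(\la_k)-v_k\in V_{\ell_k}.
\end{equation}
By \eqref{fix} it follows that $\la_k^\flat z_k=(-v_k)\la_kz_k$, which tends to $z''=(-v)z'$ in $Z$. The points $z_k$ and $\la_k^\flat z_k$ have the same image under $p$. For large $k$ they lie on the local sections through $z$ and $z''$. Lemma \ref{compact}(2) now gives $\la_k^\flat z=z''$ for large $k$. So for a fixed large $k_0$ we have $\mu_k=\la_k-\la_{k_0}\in\LA_z^\flat\subset M_\ell$.

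Write $M_\ell=L_\ell\oplus M'$ and let $\mu'_k$ be the component of $\mu_k$ in $M'$. For large $k$, Lemma \ref{rational} gives $L_\ell=L_{\ell_k}$, so that $\phi(L_\ell)\subset V_{\ell_k}$. By \eqref{bounded}, the distance from $\phi(\mu'_k)$ to $V_{\ell_k}$ is then bounded. But $V_{\ell_k}\to V_\ell$, and $\phi$ maps $M'$ injectively into $V/V_\ell$. Hence $(\mu'_k)$ is bounded. By Lemma \ref{rational} and \eqref{stab}, the $\mu_k$ fall into finitely many classes modulo $\LA_z$.
\end{proof}

\begin{proposition}\label{crossed}
The algebra $B\rtimes\LA$ has continuous trace and finite dimensional spectrum.
\end{proposition}

\begin{proof}
The stabilizers are locally constant. In the situation of Lemma \ref{limits} we therefore have $\la_kz_k=\la z_k$ along a subsequence, with $\la$ fixed and $\la_k\in\la+\LA_z$, and so $z'=\la z$. It follows that $Z_D/\LA$ is Hausdorff. Taking $z'=z$, we also see that $z$ has an open neighbourhood $U$ on which the stabilizer is $\LA_z$ and such that $\la U\cap U=\emptyset$ for $\la\notin\LA_z$. By \ref{ct} and Green's theorem, it suffices to study $B(U)\rtimes\LA_z$.

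Choose a basis of $\LA_z\simeq\Z^m$. An automorphism of a continuous trace algebra which fixes the spectrum is locally inner \cite[\S5.4]{RW}. After shrinking $U$, we may assume that it is connected and that the basis elements are implemented by unitary multipliers $u_1,\dots,u_m$ of $B(U)$. Then $u_iu_j=\theta_{ij}u_ju_i$, with continuous scalar functions $\theta_{ij}$ on $U$. Let $\delta_1,\dots,\delta_m$ be the canonical unitaries of the crossed product. The multipliers $w_i=u_i^*\delta_i$ commute with $B(U)$ and satisfy $w_jw_i=\theta_{ij}w_iw_j$.

The fibre of $B(U)\rtimes\LA_z$ at $x\in U$ is therefore $\K(\H_x)\otimes A_{\theta(x)}$, where $A_{\theta(x)}$ is the non-commutative torus with these relations. This fibre is of type I, so it contains no irrational rotation algebra. Hence all the numbers $\theta_{ij}(x)$ are roots of unity. Since $U$ is connected, $\theta$ is constant, and
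\[
B(U)\rtimes\LA_z\simeq B(U)\otimes A_\theta .
\]
The rational torus $A_\theta$ is homogeneous of finite degree, and its spectrum is an $m$-torus. So the tensor product has continuous trace, and its spectrum has dimension at most $\dim E+\dim T$.
\end{proof}

\subsection{Passing from one layer to the next.}

\begin{theorem}\label{amenable}
Let $G$ be a connected Lie group of type I with compact Levi factor. Then $C^*(G)$ has a layering whose length is the dimension of the radical. If $\g$ is of type R, the layering can be chosen tight.
\end{theorem}

\begin{proof}
Put $X_0=\e^*$ and $X_{j+1}=X_j\setminus\OM_j$, where $\OM_j\subset X_j$ is given by Proposition \ref{layer}. As $\OM_j$ is dense in $X_j$, the dimension drops at each step. Hence $X_j=\emptyset$ for $j>\dim E$.

For a $\G$-invariant open set $O\subset\e^*$, let $O^\dagger$ be the open set of those irreducible representations of $C^*(\wt G/D)\rtimes\LA$ whose restriction to $E$ does not annihilate the ideal $C^*(E)(O/E)$. This ideal is invariant under $K$ and $\LA$. In an irreducible representation it thus acts either by zero or non-degenerately. Consequently $O\mapsto O^\dagger$ preserves unions and finite intersections. For a closed invariant set $X$, let $X^\dagger$ be the complement of $(\e^*\setminus X)^\dagger$.

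By exactness, $X_j^\dagger\setminus X_{j+1}^\dagger$ is the spectrum of the algebra $B\rtimes\LA$ attached to $\OM_j$. By Proposition \ref{crossed} and \eqref{takai}, the sets $X_j^\dagger$ give a layering of $C^*(G)$.

Let $\g$ be of type R, so that $E$ is nilpotent. Let $C$ be a compact neighbourhood of a point $\ell$ in $\OM_j$. By Proposition \ref{layer}(4), the set $\G C$ is closed in $X_j$. Hence $(\G C)^\dagger$ is a closed set contained in $X_j^\dagger\setminus X^\dagger_{j+1}$. There is an invariant open set $O\ni\ell$ with $O\cap X_j\subset\G C$, and then $O^\dagger\cap X_j^\dagger\subset(\G C)^\dagger$. As $\ell$ runs through $\OM_j$, the relatively open sets $O^\dagger\cap X_j^\dagger$ cover the layer. So the layer is tight.
\end{proof}

\section{The $C^*$-algebras of connected Lie groups.}

\begin{theorem}\label{series}
For a connected Lie group $G$ satisfying \eqref{split}, the following are equivalent:
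\begin{enumerate}
\item $G$ is of type I;
\item $C^*(G)$ has a composition series with at most $\dim G+1$ subquotients, each with continuous trace and finite dimensional spectrum.
\end{enumerate}
In this case the image of the Fourier transform is described by \eqref{image}. If $G$ has no non-trivial compact semisimple quotient, in particular if $G$ is solvable, these conditions are also equivalent to:
\begin{enumerate}
\item[(3)] $C^*(G)$ has a finite composition series with subquotients $C_0(\GA_i,\K(\H_i))$, where each $\H_i$ is a fixed Hilbert space.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (1). If (1) holds, then $C^*(G)$ is a quotient of $C^*(G_\fs)\otimes C^*(G')$ by Lemma \ref{reduce}. Theorems \ref{semisimple} and \ref{amenable} and Lemma \ref{perm} give it a layering of length $\leq\dim G$, which is (2). The remaining assertions follow from Theorem \ref{control} and Remark \ref{finitedim}.
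\end{proof}

\begin{remark}
The linear order of the bound in (2) is optimal. Let $G$ be the product of $n$ three dimensional Heisenberg groups, and let $(X_j)$ be a layering. Let $Y_j$ be the set of irreducible representations which are characters exactly on the first $j$ factors. Each point of $Y_{j+1}$ lies in a plane consisting of limits of one sequence in $Y_j$. If $Y_j\subset X_j$, such a point cannot belong to an open Hausdorff subset of $X_j$, and so $Y_{j+1}\subset X_{j+1}$. Hence $X_n\neq\emptyset$, and at least $\frac13\dim G+1$ layers are needed.
\end{remark}

We can now prove the characterization announced in the introduction.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group.
\begin{enumerate}
\item $C^*(G)$ has norm controlled dual limits in the wide sense if and only if $G$ is CCR.
\item $C^*(G)$ has norm controlled dual limits if and only if $G$ is CCR and has no non-trivial compact semisimple quotient.
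\end{enumerate}
\end{theorem}

\begin{proof}
The CCR property is part of Definition \ref{ncdl}. Conversely, let $G$ be CCR. Then $G$ is of type I, and by section 4 it satisfies \eqref{split} with $\fr$ of type R. The two factors in Lemma \ref{reduce} have tight layerings, by Theorems \ref{semisimple} and \ref{amenable}. So has $C^*(G)$, by Lemma \ref{perm}. Theorem \ref{control}(3) now gives (1).

If $G$ has no non-trivial compact semisimple quotient, then $\GA_1=\emptyset$ by Remark \ref{finitedim}, and Definition \ref{ncdl} holds as it stands. If $G$ has such a quotient, then its irreducible representations have infinitely many different dimensions, and they cannot be realized on finitely many Hilbert spaces. This proves (2).
\end{proof}

\end{document}
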